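# The butterfly equations by addition: a short proof of coherence for adjunctions in quasistrict 4-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar and Vicary proved, with a proof assistant, that every adjunction of 1-cells in a quasistrict 4-category can be promoted to one satisfying both butterfly equations. We give a short proof by hand. One equation is solved by taking mates. To compare it with the other, we attach to each relevant 4-cell a logarithm in an abelian group, normalized so that the interchangers of 3-cells have logarithm zero. The comparison then reduces to adding four linear equations.

## 1. Introduction

**Known results.** Verity [7] proved that an adjunction in a three-dimensional category can be modified to satisfy the swallowtail equations; see also Gurski [5]. In dimension four these equations become invertible 4-cells, the *swallowtailators*, which should satisfy two *butterfly equations*.

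Bar and Vicary [2] proved that this can be arranged in any quasistrict 4-category by redefining one swallowtailator. Their proof was built in the proof assistant Globular. The derivation they display has 140 steps and proves one of the two equations. The other has a separate, different derivation.

Araújo [1] proved existence and essential uniqueness of coherent adjunctions in *strict* 4-categories. He also showed there that one swallowtailator determines the other through a butterfly relation. Riehl and Verity [6] proved coherence in all dimensions for categories enriched in quasi-categories. Neither setting is that of [2], and we use none of these theorems.

**What is new.** We prove the theorem of [2], with both equations, directly from the axioms. We show that the two butterfly equations are equivalent for *every* pair of swallowtailators, by a linear calculation (§6). The proof uses only the homotopy generators of types I–V, so it also applies to the semistrict 4-categories of [2]. It identifies the single instance of the type IV axiom on which the theorem depends.

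The tools are classical. The logarithm is an obstruction cochain, and Lemma 3 uses the induction from Newman's diamond lemma. For rewriting methods applied to adjunctions one dimension lower, see Forest and Mimram [4].

## 2. The calculus

A quasistrict 4-category is a 5-signature supporting certain homotopy generators [2]. Its cells are diagrams, and its 5-cells are read as equations. Composition is strictly associative and unital.

Juxtaposition denotes whiskering by 1-cells. We write $x\cdot y$ for composition along a 1-cell and $m;n$ for composition along a 2-cell. **In both, the first factor is performed first.** We write $\circ$ for composition of 4-cells along a 3-cell, in the usual order. Whiskers are omitted when they can be inferred.

The 2-cells $a\to b$, with the 3-cells and 4-cells between them, form a 2-category $\mathcal C(a,b)$. A 3-cell is an *equivalence* if it is one in this 2-category.

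There are three kinds of structural cell.

* **Crossings** (type I). If the 2-cell $x$ lies to the left of the 2-cell $y$, there is an equivalence $\chi(x,y):y\cdot x\to x\cdot y$.
* **Squares** (type I, one dimension higher). If 3-cells $m,n$ act on the first and second factors of a composite 2-cell, there is an invertible 4-cell $m;n\Rightarrow n;m$.
* **Pull-throughs** (type II). For $x$ to the left of $y$, and 3-cells $m:x\to x'$ and $n:y\to y'$, there are invertible 4-cells
$$\langle m,y\rangle:\ m;\chi(x',y)\Rightarrow\chi(x,y);m,\qquad \langle x,n\rangle:\ n;\chi(x,y')\Rightarrow\chi(x,y);n .$$

These are compatible with whiskering and are identities when an argument is an identity. They obey four rules.

**(E) Expansion.** Crossings, squares and pull-throughs of composites are pasted from those of the factors. For 2-cells $u,w$, the pull-through of $u\cdot m\cdot w$ is that of $m$, pasted with the squares between $m$ and the crossings of $u$ and $w$. The different orders of expanding a crossing are identified by squares.

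**(N) Naturality** (types II and III). Squares and pull-throughs are natural with respect to 4-cells between their 3-cell arguments.

**(IV)** For $x,y,z$ side by side, $\langle x,\chi(y,z)\rangle$ and $\langle\chi(x,y),z\rangle$ are mutually inverse.

**(V)** The cube with edges $m,n,\chi$ commutes. Its faces are $\langle m,y\rangle$, $\langle m,y'\rangle$, $\langle x,n\rangle$, $\langle x',n\rangle$ and two squares.

For generating cells, these are the axioms and expansion schemes of [2]. The appendix checks that they persist for composite diagrams. That check has nothing to do with adjunctions.

## 3. The theorem

An **adjunction** consists of 1-cells $f,g$, 2-cells $\eta:1\to gf$ and $\varepsilon:fg\to1$, and equivalences
$$\alpha:f\eta\cdot\varepsilon f\to 1_f,\qquad \beta:1_g\to\eta g\cdot g\varepsilon ,$$
called *cusps*. Its swallowtail composites are
$$S=(\eta\cdot\beta f);(\chi(\eta,\eta)\cdot g\varepsilon f);(\eta\cdot g\alpha):\ \eta\to\eta,$$
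$$T=(f\beta\cdot\varepsilon);(f\eta g\cdot\chi(\varepsilon,\varepsilon));(\alpha g\cdot\varepsilon):\ \varepsilon\to\varepsilon .$$
**Swallowtailators** are invertible 4-cells $\sigma:S\Rightarrow1_\eta$ and $\tau:T\Rightarrow1_\varepsilon$.

### Words

Draw $\eta$ as a cup and $\varepsilon$ as a cap, with time running upwards. We calculate with waves of alternating cups and caps. The largest has three cups $L,M,R$ and two caps $l,r$:

```
\       l       r       /
 \     / \     / \     /
  \   /   \   /   \   /
    L       M       R
```

A *word* lists the turning points of a wave in time order, with each cap after its neighbouring cups. It denotes a 2-cell. For example,
$$LRMrl=\eta\cdot gf\eta\cdot gf\eta gf\cdot gfg\varepsilon f\cdot g\varepsilon f .$$
Words that differ only in the names of the turning points are identified. Thus $L=M=R=\eta$ and $LRl=LRr=LMl$.

Let $XY$ be consecutive letters of a word. The following 3-cells are called *edges*.

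* If $X,Y$ are not neighbours on the wave and $X$ lies to the right of $Y$, the crossing $\chi_{XY}$ changes $XY$ to $YX$.
* If they are neighbours and the cap $Y$ is on the left, the cusp $\alpha_{XY}$ deletes them.
* If they are neighbours and the cap $Y$ is on the right, the cusp $\beta_{XY}$ creates them.

In this notation,
$$S=(R\to RMr\to MRr\to M),\qquad T=(l\to Mrl\to Mlr\to r).$$

### The butterflies

The butterfly $B_f:\alpha\Rightarrow\alpha$ is the following composite, on the wave $l,M,r,R$. Each row is a 3-cell, obtained from the previous row by the 4-cell named.

| 4-cell applied | resulting path |
|---|---|
| | $Rl\to\emptyset$ |
| $\tau^{-1}$ | $Rl\to RMrl\to RMlr\to Rr\to\emptyset$ |
| $\langle\alpha_{Ml},R\rangle$ | $Rl\to RMrl\to RMlr\to MRlr\to MlRr\to Rr\to\emptyset$ |
| two squares | $Rl\to RMrl\to MRrl\to MRlr\to MlRr\to Ml\to\emptyset$ |
| $\langle l,\alpha_{Rr}\rangle^{-1}$ | $Rl\to RMrl\to MRrl\to Ml\to\emptyset$ |
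| $\sigma$ | $Rl\to\emptyset$ |

The butterfly $B_g:\beta\Rightarrow\beta$ is the corresponding composite on the wave $L,l,M,r$.

| 4-cell applied | resulting path |
|---|---|
| | $\emptyset\to Ll$ |
| $\tau^{-1}$ | $\emptyset\to Ll\to LMrl\to LMlr\to Lr$ |
| $\langle L,\beta_{Mr}\rangle^{-1}$ | $\emptyset\to Ll\to MrLl\to MLrl\to LMrl\to LMlr\to Lr$ |
| two squares | $\emptyset\to Mr\to MrLl\to MLrl\to MLlr\to LMlr\to Lr$ |
| $\langle\beta_{Ll},r\rangle$ | $\emptyset\to Mr\to MLlr\to LMlr\to Lr$ |
| $\sigma$ | $\emptyset\to Ll$ |

Here "square" includes the inverse of a square. In each table, one square exchanges two crossings and the other exchanges two cusps.

The **butterfly equations** are $B_f=1$ and $B_g=1$. In [2] they are given as Globular diagrams rather than formulas. We show in §7 that the choices of orientation made in writing them out are immaterial.

**Theorem.** *Consider an adjunction in a quasistrict 4-category.*

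1. *The cusp $\alpha$ can be rechosen, keeping $f,g,\eta,\varepsilon,\beta$, so that a swallowtailator $\sigma$ exists.*
2. *For any cusps and any $\sigma$, there is exactly one $\tau$ with $B_f=1$. Likewise, any $\tau$ determines exactly one such $\sigma$.*
3. *For any $\sigma$ and $\tau$, we have $B_f=1$ if and only if $B_g=1$.*

*Hence every adjunction gives rise to a coherent adjunction satisfying both butterfly equations. If swallowtailators are already given, it suffices to redefine either one of them.*

## 4. Mates: proof of parts 1 and 2

**Lemma 1.** *The following 2-functors are biequivalences:*
$$\Phi:\mathcal C(fa,b)\rightleftarrows\mathcal C(a,gb):\Psi,\qquad \Phi x=\eta a\cdot gx,\quad \Psi y=fy\cdot\varepsilon b,$$
$$\Phi':\mathcal C(ag,b)\rightleftarrows\mathcal C(a,bf):\Psi',\qquad \Phi' x=a\eta\cdot xf,\quad \Psi' y=yg\cdot b\varepsilon .$$

*Proof.* One crossing and one cusp give each of the equivalences
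$$\Psi\Phi x\to f\eta a\cdot\varepsilon fa\cdot x\to x,\qquad y\to y\cdot\eta gb\cdot g\varepsilon b\to\Phi\Psi y,$$
$$x\to a\eta g\cdot ag\varepsilon\cdot x\to\Psi'\Phi'x,\qquad \Phi'\Psi'y\to y\cdot bf\eta\cdot b\varepsilon f\to y .$$
They are pseudonatural by (E) and (N). The naturality cells are pull-throughs for the crossings and squares for the cusps. ∎

In particular, these 2-functors are equivalences on hom-categories, and they reflect equivalences.

*Proof of part 1.* We have $S=e;\Phi(\alpha)$, where $e:\eta\to\Phi(f\eta\cdot\varepsilon f)$ is an equivalence not involving $\alpha$. By Lemma 1 there is a 3-cell $\alpha':f\eta\cdot\varepsilon f\to1_f$ such that $\Phi(\alpha')$ is a weak inverse of $e$. Then $\alpha'$ is an equivalence and $e;\Phi(\alpha')\cong1_\eta$. ∎

*Proof of part 2.* Given $\sigma$, the equation $B_f=1$ says that $\Phi'(\tau);\alpha$ equals a specified invertible 4-cell $\Phi'(T);\alpha\Rightarrow\alpha$. Both $\Phi'$ and composition with $\alpha$ are fully faithful on hom-categories. So there is exactly one solution $\tau$, and it is invertible. Given $\tau$, solve for $\Psi(\sigma);\alpha$ in the same way. ∎

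## 5. Logarithms

Fix $\sigma$ and $\tau$. Let $\Gamma$ be the graph whose vertices are the words on waves with one, three or five turning points and a cup at each end. Its edges are those of §3. The graph is formal: distinct vertices or edges remain distinct even if they denote the same cell. Its paths denote equivalences in $\mathcal C(1,gf)$.

Let $A$ be the group of invertible 4-cells $1_\eta\Rightarrow1_\eta$. It is abelian by the Eckmann–Hilton argument, and we write it additively.

Let $p,p':v\to\eta$ be equivalences. For an isomorphism $k:p\Rightarrow p'$ and $z\in A$, write $k+z$ for the horizontal composite $k;z$. Since whiskering by an equivalence is fully faithful, this action on the isomorphisms $p\Rightarrow p'$ is free and transitive. By the interchange law, it commutes with vertical composition and with precomposition by 3-cells.

A **gauge** consists of

* an equivalence $p_v:v\to\eta$ for each vertex $v$;
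* an isomorphism $k_e:e;p_w\Rightarrow p_v$ for each edge $e:v\to w$.

Pasting gives $k_P:P;p_w\Rightarrow p_v$ for each path $P:v\to w$. For parallel paths $P,Q$ and an invertible 4-cell $\theta:P\Rightarrow Q$, define $\log\theta\in A$ by
$$k_Q\circ(\theta;p_w)=k_P+\log\theta .$$

**Lemma 2.** *The logarithm of a pasting is the sum of the logarithms of its faces. An automorphism of a path is the identity if and only if its logarithm is zero.*

*Proof.* For $\theta:P\Rightarrow Q$ and $\theta':Q\Rightarrow Q'$,
$$k_{Q'}\circ((\theta'\circ\theta);p_w)=(k_Q+\log\theta')\circ(\theta;p_w)=k_P+\log\theta+\log\theta'.$$
Whiskering $\theta$ by an edge preserves its logarithm. This follows from the interchange law and the formulas $k_{e;P}=k_e\circ(e;k_P)$ and $k_{P;e}=k_P\circ(P;k_e)$. The last assertion holds because $p_w$ is an equivalence. ∎

**Lemma 3.** *There is a gauge in which every square between edges of $\Gamma$ has logarithm zero.*

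*Proof.* Rank words first by length, and then by the number of pairs of letters in which the earlier letter lies to the right of the later one. The *top* of an edge is its end of higher rank. This is the source of a crossing, or the longer end of a cusp. An edge is determined by its top and two consecutive positions in it.

Every vertex $v\ne\eta$ is the top of some edge. Indeed, consider the cups preceding the first cap. If no crossing applies to two consecutive ones, they occur from left to right. The last then lies to the right of that cap, and forms a cusp or a crossing with it.

Any two edges with top $v$ lie on the boundary of an invertible 4-cell whose other edges have lower tops. If they act on disjoint pairs of letters, use a square. Otherwise they act on three consecutive letters. They cannot both be cusps, since the middle letter would be both a cap and a cup. This leaves three cases.

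* For two crossings, use the pull-through of a crossing.
* For a crossing and a cusp, where the third letter is not a neighbour of the cusp on the wave, use the pull-through of that cusp.
* For a crossing and a cusp, where the third letter is such a neighbour, the three letters have the form $RMr$ or $Mrl$. Use $\sigma$ or $\tau$.

Now construct the gauge by induction on rank, starting with $p_\eta=1$. At $v\neq\eta$, pick an edge $e$ with top $v$. Since $e$ is an equivalence, we can choose $p_v$ so that an isomorphism $k_e$ exists. The 4-cells just listed, together with the isomorphisms already chosen, show that $k_{e'}$ exists for every other edge $e'$ with top $v$.

It remains to normalize the squares whose highest vertex is $v$. A word has at most five letters, so the disjoint pairs of consecutive positions are among
$$(34,\,12),\qquad(12,\,45),\qquad(45,\,23).$$
Choose the isomorphisms $k_e$ in the order $34,12,45,23$, skipping positions that carry no edge. Each choice completes at most one square, and $e$ occurs exactly once in its boundary. Replacing $k_e$ by $k_e+z$ changes the logarithm of that square by $\pm z$, so we can make it zero. ∎

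Fix such a gauge.

**Lemma 4.** *Within $\Gamma$, let $\theta$ be an invertible 4-cell between paths acting on one segment of a word. Let $e$ be an edge acting on a disjoint segment. Then the copies of $\theta$ at the two ends of $e$ have the same logarithm.*

*Proof.* By (N), they are opposite faces of a commuting prism. By (E), its other faces are squares between edges, and these have logarithm zero. ∎

## 6. Proof of part 3

Place both butterflies on the five-letter wave by forming
$$L\cdot B_f=\Phi(B_f),\qquad R\cdot B_g=\Phi'(B_g).$$
By Lemmas 1 and 2, it suffices to prove that these have the same logarithm.

Each pull-through below, and each copy of $\tau$, acts on three of the five letters. Of the other two letters, the cups come before these three and the caps come after. If both are on the same side, their two orders are joined by a crossing. So by Lemma 4, **the logarithm of each of these cells depends only on its name**. For pull-throughs, we let the name also denote the logarithm.

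Reading down the two tables of §3 gives
$$\log(L\cdot B_f)=-\log\tau+\langle\alpha_{Ml},R\rangle-\langle l,\alpha_{Rr}\rangle+\log(L\cdot\sigma\cdot l),\tag{1}$$
$$\log(R\cdot B_g)=-\log\tau-\langle L,\beta_{Mr}\rangle+\langle\beta_{Ll},r\rangle+\log(R\cdot\sigma\cdot r).\tag{2}$$

**Naturality, twice.** Lemma 4, applied to the edges $\beta_{Ll}$ and $\alpha_{Rr}$, gives
$$\log(\sigma\cdot L\cdot l)=\log\sigma=\log(\sigma\cdot R\cdot r).$$

Pull $S=(R\to RMr\to MRr\to M)$ through $L$, with $l$ last. Rule (N) for $\sigma:S\Rightarrow1$ reads
$$(\chi;(L\cdot\sigma))\circ\langle L,S\rangle=(\sigma\cdot L);\chi .$$
Expand $\langle L,S\rangle$ by (E) and take logarithms:
$$\log\sigma-\log(L\cdot\sigma\cdot l)=\langle L,\beta_{Mr}\rangle+\langle L,\chi_{RM}\rangle+\langle L,\alpha_{Rr}\rangle .\tag{3}$$

Likewise, pull $S=(M\to MLl\to LMl\to L)$ through $R$, with $r$ last. Rule (N) reads $(\chi;(\sigma\cdot R))\circ\langle S,R\rangle=(R\cdot\sigma);\chi$, so
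$$\log(R\cdot\sigma\cdot r)-\log\sigma=\langle\beta_{Ll},R\rangle+\langle\chi_{ML},R\rangle+\langle\alpha_{Ml},R\rangle .\tag{4}$$

**Rule (IV)** for the three cups gives
$$\langle L,\chi_{RM}\rangle+\langle\chi_{ML},R\rangle=0.\tag{5}$$

**Rule (V)** applies to $\beta_{Ll}:\emptyset\to Ll$ and $\alpha_{Rr}:Rr\to\emptyset$, on the two legs of $M$. The two pull-throughs through $\emptyset$ are identities. The cube therefore says that the following composite is the identity.

| 4-cell applied | resulting path |
|---|---|
| | $MRr\to M\to MLl$ |
| square | $MRr\to MRrLl\to MLl$ |
| $\langle L,\alpha_{Rr}\rangle$, then $\langle l,\alpha_{Rr}\rangle$ | $MRr\to MRrLl\to MRLrl\to MLRrl\to MLRlr\to MLlRr\to MLl$ |
| square | $MRr\to MRrLl\to MRLrl\to MRLlr\to MLRlr\to MLlRr\to MLl$ |
| $\langle\beta_{Ll},r\rangle$, then $\langle\beta_{Ll},R\rangle$ | $MRr\to MLlRr\to MLl$ |
| square | $MRr\to M\to MLl$ |

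Hence
$$\langle L,\alpha_{Rr}\rangle+\langle l,\alpha_{Rr}\rangle+\langle\beta_{Ll},r\rangle+\langle\beta_{Ll},R\rangle=0.\tag{6}$$

Subtract (1) from (2), and substitute the sum of (3) and (4). The terms $\log\tau$, $\langle L,\beta_{Mr}\rangle$ and $\langle\alpha_{Ml},R\rangle$ cancel, leaving
$$\begin{aligned}\log(R\cdot B_g)-\log(L\cdot B_f)={}&\langle L,\chi_{RM}\rangle+\langle\chi_{ML},R\rangle\\&+\langle L,\alpha_{Rr}\rangle+\langle l,\alpha_{Rr}\rangle+\langle\beta_{Ll},r\rangle+\langle\beta_{Ll},R\rangle .\end{aligned}$$
This is zero by (5) and (6). The theorem is proved. ∎

## 7. Two remarks

**Other ways of writing the equations.** The six 4-cells of a butterfly are the faces of a 2-sphere. The signed face counts of two parallel pastings of these faces differ by a 2-cycle, hence by a multiple of that sphere. By Lemmas 1 and 2, the butterfly equation therefore makes *all* such parallel pastings equal. Cutting the sphere into two halves in any way gives an equivalent equation.

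The same is true if cusps or crossings are reversed using adjoint inverses, and faces are replaced by their mates. To see this, add the reversed edges to $\Gamma$ and choose their isomorphisms $k$ so that the units have logarithm zero. The counits then have logarithm zero by the triangle identity, so taking mates preserves logarithms.

**The role of type IV.** Rule (IV) was used only in (5). Without it, the calculation shows that the logarithms of the two butterflies differ by exactly the left side of (5). Given the other rules, this whiskered instance of (IV) is thus necessary as well as sufficient for both butterfly equations to be solvable together.

## Appendix. The rules for composite diagrams

In [2], a diagram is a source together with a list of generators and their integer coordinates. Composition concatenates lists and whiskering shifts coordinates, which gives the strict laws. Call a diagram *elementary* if its list has length one. As in [2], a homotopy generator with subscript $k$ acts on $k$-diagrams, and we do not distinguish it from its whiskerings.

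**Squares.** The generators $\mathrm I_4$ give the interchange law in $\mathcal C(a,b)$. Define the square of two 3-cells by pasting a grid of generators $\mathrm I_3$. This respects composition in each variable, by the interchange law. It suffices to check naturality for an elementary 4-cell against an elementary 3-cell, and this is $\mathrm{II}_4$.

**Crossings.** Given 2-cells side by side, a *shuffle* is a composite of generators $\mathrm I_2$ between their elementary factors. Each pair of factors crosses at most once. Two consecutive crossings involving four distinct factors can be exchanged by a square or its inverse. Call a composite of such exchanges a *rearrangement*.

Exchanges satisfy the relations of adjacent transpositions. Repeating an exchange undoes it, distant exchanges commute by the interchange law, and the braid relation is an instance of naturality of squares. A word in adjacent transpositions that represents the identity can be reduced to the empty word by commutations, braid moves and deletions of adjacent equal letters [3, Theorem 3.3.1]. So there is at most one rearrangement between two shuffles.

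The shuffles $y\cdot x\to x\cdot y$ are the linear extensions of the rectangular grid of pairs of factors. Any two are related by exchanges. We may therefore take any of them as $\chi(x,y)$ and pass between choices by the unique rearrangement. This includes the scheme $\widehat{\mathrm I}$ of [2].

**Pull-throughs.** We treat $\langle m,y\rangle$; the other kind is symmetric. For elementary $y$, use the expansion scheme of [2], which pastes $\mathrm{II}_3$ with squares for each elementary factor of $m$. Rule (E) holds by construction. Rule (N) follows from $\mathrm{III}_4$ and naturality of squares.

For general $y$, paste over its elementary factors. Only the formula for $u\cdot m\cdot w$, with $m:x\to x'$, needs checking. Consider shuffles of $u\cdot x\cdot w$ with $y$ in which each factor of $y$ crosses the block $x$ in a single step. Move $m$ along such a shuffle, using a pull-through at steps involving the block and a square at the other steps.

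Of two exchangeable steps, at most one involves the block. By naturality of squares, exchanging them changes the result only by rearrangements of its boundary. One order of the steps gives the definition of $\langle u\cdot m\cdot w,y\rangle$, and another gives the formula in (E).

**Rule (V).** Cubes paste, so we may assume that $m$ and $n$ are elementary. Choose a shuffle that keeps the sources of their two generators as blocks. By the preceding argument, the cube is a stack of cubes, one for each step. The step in which the two blocks cross gives $\mathrm V_4$. Every other step misses one of the blocks and gives an instance of naturality of squares.

**Rule (IV).** Abbreviate $\chi(x,y)$ to $(xy)$ and omit semicolons. We must compare $\langle x,\chi(y,z)\rangle$ and $\langle\chi(x,y),z\rangle^{-1}$ as 4-cells
$$(yz)(xz)(xy)\Rightarrow(xy)(xz)(yz).$$
By (N), the comparison does not depend on the choice of shuffles. It is trivial if an argument is an identity, and it is $\mathrm{IV}_4$ if all three are elementary.

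Otherwise, split one argument into two shorter factors. By (E), up to rearrangement, both 4-cells expand along the same chain. For a splitting of $x$, $y$ or $z$, respectively, that chain is
$$(yz)(x_1z)(x_1y)(x_2z)(x_2y)\Rightarrow(x_1y)(x_1z)(yz)(x_2z)(x_2y)\Rightarrow(x_1y)(x_1z)(x_2y)(x_2z)(yz),$$

$$\begin{aligned}(y_1z)(y_2z)(xz)(xy_2)(xy_1)&\Rightarrow(y_1z)(xy_2)(xz)(y_2z)(xy_1)\\&\cong(xy_2)(y_1z)(xz)(xy_1)(y_2z)\Rightarrow(xy_2)(xy_1)(xz)(y_1z)(y_2z),\end{aligned}$$

$$(yz_2)(xz_2)(yz_1)(xz_1)(xy)\Rightarrow(yz_2)(xz_2)(xy)(xz_1)(yz_1)\Rightarrow(xy)(xz_2)(yz_2)(xz_1)(yz_1).$$
Here $\cong$ is a rearrangement, and each arrow is the corresponding 4-cell for a shorter triple. The two expansions agree by induction. ∎

## References

1. M. Araújo, *Coherence for adjunctions in a 4-category*, arXiv:2207.02935.
2. K. Bar and J. Vicary, *Data structures for quasistrict higher categories*, arXiv:1610.06908; conference version in Proceedings of LICS 2017.
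3. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
4. S. Forest and S. Mimram, *Rewriting in Gray categories with applications to coherence*, Mathematical Structures in Computer Science 32 (2022).
5. N. Gurski, *Biequivalences in tricategories*, Theory and Applications of Categories 26 (2012); arXiv:1102.0979.
6. E. Riehl and D. Verity, *Homotopy coherent adjunctions and the formal theory of monads*, Advances in Mathematics 286 (2016).
7. D. Verity, *Enriched categories, internal categories and change of base*, PhD thesis, Cambridge, 1992; Reprints in Theory and Applications of Categories 20 (2011).
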